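\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}

\theoremstyle{definition}
\newtheorem{nt}{Remark}[section]
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Algebraically dependent ordinary differential operators and the converse of the Burchnall--Chaundy lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all equations $\sum\alpha_{ij}X^iY^j=0$ that have a non-commuting solution in ordinary differential operators. The list is the same for the first Weyl algebra as for operators with arbitrary coefficients. Its irreducible members are the equations of the rational curves $z=P(u^m)$, $w=R((u+1)^m)$, $m\ge2$. In particular, two operators that satisfy the equation of an irreducible curve of positive genus always commute. This answers a question of Guo and Zheglov. It also reduces Berest's problem on orbits of solutions in the Weyl algebra to commuting operators on curves of genus at least two with one place at infinity.
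\end{abstract}

\section{Introduction}

Let $\F$ be a differential field with field of constants $\C$, for instance $\C(x)$, $\C((x))$ or the field of meromorphic functions on a domain. Let $D=\F[\partial]$ be the ring of ordinary differential operators over $\F$. By the lemma of Burchnall and Chaundy \cite{BC}, two commuting operators of positive order satisfy an equation
\begin{equation}\label{eq1}
 f(X,Y)=\sum_{i,j}\alpha_{ij}X^iY^j=0,\qquad 0\ne f(z,w)\in\C[z,w].
\end{equation}
Here and below, powers of the first operator are written to the left of powers of the second. We study the converse: does \eqref{eq1} imply $XY=YX$?

The question arises from a problem on the first Weyl algebra $A_1=\C[x][\partial]$. Automorphisms of $A_1$ permute the solutions of \eqref{eq1} in $A_1$. Berest conjectured that for generic coefficients there are infinitely many orbits if the curve $f=0$ has genus one, and finitely many if its genus is greater (see \cite{MZ}). A finite non-zero number of orbits for a single equation would have the Dixmier conjecture $End(A_1)=Aut(A_1)$ as a consequence (see Remark \ref{rem}). Mironov and Zheglov \cite{MZ} found infinitely many orbits for every equation $Y^2=X^3+c_2X^2+c_1X+c_0$ and for some hyperelliptic curves of each genus. Davletshina and Mironov \cite{DM} did the same for the generic equation $Y^2=X^5+\dots+c_0$.

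These papers use the theory of commuting operators \cite{K}. It applies because Schur's method \cite{Sch} proves commutativity when $f=\alpha z^m\pm w^n+(\text{terms of lower weight})$. The method gives no conclusion when the leading part of $f$ has a multiple factor. Guo and Zheglov \cite{GZ1} asked what happens for other polynomials. In \cite{GZ2} they proved commutativity under an additional hypothesis on the pair $X,Y$, namely that its normal form has a restriction top line.

We give a complete answer, with no hypothesis on the operators. Genus always means geometric genus.

\begin{theo}\label{t1}
Let $f$ be irreducible. Then all solutions $X,Y\in D$ of \eqref{eq1} commute, unless the curve $f=0$ has a parametrization
\begin{equation}\label{eq2}
 z=P(u^m),\qquad w=R\bigl((u+1)^m\bigr),\qquad m\ge2,
\end{equation}
with non-constant polynomials $P,R$. In particular, they commute if the curve has positive genus. For every curve \eqref{eq2} there is a non-commuting solution in $A_1$.
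\end{theo}

The simplest curve \eqref{eq2} is a parabola. The operators
$$
 X=\bigl((2x-x^2)\partial-1\bigr)^2,\qquad Y=\bigl((2x-x^2)\partial-x\bigr)^2
$$
do not commute, and
$$
 X^2-2XY+Y^2-2X-2Y+1=0.
$$
Theorem \ref{t1} is a case of the following criterion, in which $f$ may be reducible and may have multiple factors.

\begin{theo}\label{t2}
For a non-zero polynomial $f$ the following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] Equation \eqref{eq1} has a non-commuting solution in $\F[\partial]$ for some $\F$.
\item[\rm(b)] Equation \eqref{eq1} has a non-commuting solution in $A_1$.
\item[\rm(c)] There are non-constant polynomials $p,\rho$ and a number $c\in\C$ such that $(s-t)(s-t-c)$ divides $f(p(s),\rho(t))$.
\end{itemize}
Moreover, every non-commuting solution has the form $X=p(S)$, $Y=\rho(T)$, where $S,T$ are pseudo-differential operators whose ideal of relations in $\C[s,t]$ is generated by a polynomial $h(s-t)$ with $\deg h\ge2$.
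\end{theo}

For the orbit problem we obtain the following. A solution is called constant if $X,Y\in\C$.

\begin{theo}\label{t3}
Let $f$ be irreducible, and let ${\cal O}_f$ be the set of orbits of $Aut(A_1)$ on non-constant solutions of \eqref{eq1} in $A_1$.
\begin{itemize}
\item[\rm1.] If the curve $f=0$ has more than one place at infinity, then ${\cal O}_f$ is empty.
\item[\rm2.] If it has one place at infinity and genus $0$ or $1$, then ${\cal O}_f$ is infinite.
\item[\rm3.] In the remaining case, ${\cal O}_f$ is the set of orbits on embeddings of the commutative algebra $\C[z,w]/(f)$ into $A_1$.
\end{itemize}
\end{theo}

We do not determine the number of orbits in the third case, so Berest's conjecture for these curves is not settled here.

\begin{nt}\label{rem}
It is stated in \cite{MZ} that finiteness of the set of orbits for one equation \eqref{eq1} implies the Dixmier conjecture. The proof in \cite{GZ1} assumes that there is a non-constant \emph{commuting} solution. The word ``commuting'' can now be omitted. Indeed, if there is a non-commuting solution, then by Theorem \ref{t2} the curve $f=0$ has a component parametrized by polynomials, and by Theorem \ref{t3} the number of orbits is infinite.
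\end{nt}

In the proof we let $X$ act on a module built from $Y$. For a non-commuting solution this action has either two different eigenvalues or a Jordan block. Two eigenvalues give a group of algebraic correspondences on the spectral curve of $Y$. We show that this group has polynomial growth, and deduce that it consists of translations of a line. A Jordan block gives a differential operator on the spectral curve, and an index computation forces the genus to be zero.

\section{Schur's method and the spectral module}

We replace $\F$ by its algebraic closure; the constants do not change. Let $\Psi_N=\F((\partial^{-1/N}))$ be the skew field of formal pseudo-differential operators, with $\partial^\alpha a=\sum_{j\ge0}\binom{\alpha}{j}a^{(j)}\partial^{\alpha-j}$, and let $\Psi=\bigcup_N\Psi_N$. We have
\begin{equation}\label{eq3}
 [a\partial^\alpha+\dots,\ b\partial^\beta+\dots]=(\alpha ab'-\beta ba')\partial^{\alpha+\beta-1}+\dots,
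\end{equation}
where dots denote terms of lower order. In particular, conjugation in $\Psi$ preserves leading terms.

We first recall the description of centralizers (see \cite{Sch}, \cite{Go}). Let $L\in\Psi_N$ have positive order. A root $k\in\Psi_N$ of $L$ of order $1/N$ can be found coefficient by coefficient. By \eqref{eq3}, two operators of the same order that commute with $L$ have proportional leading terms. Hence the centralizer of $L$ in $\Psi_N$ is $\C((k^{-1}))$. The centralizer $K_L$ of $L$ in $\Psi$ is therefore a field of Puiseux series, and it is algebraically closed. Since these centralizers are commutative, $K_{L'}=K_L$ for every $L'\in K_L$ of positive order.

Now let $L\in D$ have order $n>0$, and put $K=K_L$, $B=K\cap D$. The ring $B$ is a finitely generated $\C[L]$-module: as generators take elements of least order in each residue class of orders modulo $n$. Let $E=B\,\C(L)$ be its field of fractions and $\tilde B$ its integral closure in $E$. We fix a non-zero $\gamma\in\C[L]$ with $\gamma\tilde B\subset B$. The orders of non-zero elements of the ring $\tilde B$ are integers bounded below, so they are non-negative. It follows that the elements of $\tilde B$ of bounded order form a finite-dimensional space.

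Let $\Gamma$ be the smooth projective curve with function field $E$; we call it the \emph{spectral curve} of $L$. On $E$ we have $\ord=-r\,v_q$, where $v_q$ is the valuation at a point $q\in\Gamma$ and the positive integer $r$ is the \emph{rank}. The point $q$ is the only pole of $L$, since otherwise the Riemann--Roch theorem would give an element of $\tilde B$ of negative order. Thus
$$
 \operatorname{Spec}\tilde B=\Gamma\setminus\{q\},\qquad [E:\C(L)]=n/r.
$$

Let $\Omega$ be the algebraic closure of $\C(L)$ in $K$. We define the \emph{spectral module} of $L$ as the $(D,\Omega)$-bimodule
$$
 M=D\,\Omega\subset\Psi
$$
of finite sums $\sum d_i\omega_i$, where $d_i\in D$, $\omega_i\in\Omega$. Left multiplication by $P\in D$ is a linear operator on the right $\Omega$-vector space $M$. Accordingly, a non-zero $e\in M$ is an \emph{eigenvector} of $P$ with \emph{eigenvalue} $\omega\in\Omega$ if $Pe=e\omega$.

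\begin{lemma}\label{l1}
If $I$ is a non-zero left ideal of $D$ and $IL\subset I$, then $I$ contains a non-zero polynomial in $L$.
\end{lemma}

\begin{proof}
The $D$-module $D/I$ has finite dimension over $\F$. Its endomorphisms are the solutions of a first order linear differential system, so they form a finite-dimensional $\C$-algebra. Right multiplication by $L$ is one of them.
\end{proof}

\begin{lemma}\label{l2}
\begin{itemize}
\item[\rm(i)] The bimodule $M$ is simple, $M=D\otimes_B\Omega=DE\otimes_E\Omega$, and $M\cap K=\Omega$.
\item[\rm(ii)] The eigenvalues in $M$ of every $P\in D$ are integral over $\C[L]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The bimodule $D\otimes_BE=DE$ consists of the fractions $d\beta^{-1}$, where $d\in D$, $0\ne\beta\in\C[L]$. A non-zero subbimodule meets $D$ in an ideal as in Lemma \ref{l1}, so it contains $1$. Thus $DE$ is a simple $(D,E)$-bimodule. The fraction $d\beta^{-1}$ commutes with $L$ only if $d\in B$. Hence the kernel of the $E$-linear operator $\ad L$ on $DE$ is $E$, and the endomorphism ring of the bimodule $DE$ is also $E$. By the density theorem $DE\otimes_E\Omega$ is simple, so its surjection onto $M$ is an isomorphism. The kernel of $\ad L$ on it is $\Omega$.

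(ii) If $\{a_\nu\}$ is a basis of $\F$ over $\C$, then the operators $a_\nu\partial^i$, $0\le i<n$, form a basis of $D$ as a right $\C[L]$-module. The algebra $B\otimes_{\C[L]}\Omega$ is a product of copies of $\Omega$, so the bimodule $M$ is a direct summand of $D\otimes_{\C[L]}\Omega$. In the above basis the matrix of $P$ has entries in $\C[L]$. Therefore the coordinates of an eigenvector span a non-zero finitely generated $\C[L]$-submodule of $\Omega$ that is stable under multiplication by the eigenvalue.
\end{proof}

Eigenvectors of $L$ itself will be called \emph{ladder elements}. They generalize the solutions of $[L,e]=ce$, $c\in\C$, studied by Dixmier \cite{D}. If $Le=e\omega$, then $\omega$ has positive order, so $e^{-1}Ke=K_\omega=K$. Hence
$$
 \sigma_e(a)=e^{-1}ae
$$
is an automorphism of $K$. It preserves leading terms, and $\sigma_e(\Omega)=\Omega$. By Lemma \ref{l2},
\begin{equation}\label{eq4}
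 Me=D\Omega e=De\Omega=M.
\end{equation}
It follows that ladder elements form a group. Let $G$ be the group of the automorphisms $\sigma_e$. If $\sigma_e(L)=L$, then $e\in K$ and $\sigma_e=1$. Thus an element $\sigma\in G$ is determined by the eigenvalue $\sigma(L)$.

The Galois group $\Pi=\operatorname{Gal}(\Omega/E)$ acts on $M=DE\otimes_E\Omega$ through the second factor and commutes with $D$. Applying $\pi\in\Pi$ to the identities $be=e\,\sigma_e(b)$, $b\in B$, we see that $\pi(e)$ is a ladder element and
\begin{equation}\label{eq5}
 \sigma_{\pi(e)}|_E=\pi\circ\sigma_e|_E.
\end{equation}

\section{Proof of Theorems 1.1--1.3}

\subsection{The group of ladder elements}

\begin{prop}\label{p1}
Suppose that $G\ne1$. Then there is $t\in\Omega$ of positive order such that $\tilde B\subset\C[t]$ and $\sigma(t)-t\in\C$ for all $\sigma\in G$. If $t'\in K$ and $\tau(t')-t'\in\C$ for some $\tau\in G$, $\tau\neq1$, then $t'\in\C t+\C$.
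\end{prop}

\begin{proof}
\emph{Step 1. Finitely generated subgroups of $G$ have polynomial growth.}
Take a finite set of ladder elements $e_j$, closed under inversion. The space $M$ is spanned over $\Omega$ by the operators $a\partial^i$, $a\in\F$, $0\le i<n$. So there is a finite-dimensional $\C$-subspace $U\subset\F$ containing $1$ such that
$$
 \partial^ie_j\in\sum_{l<n}U\partial^l\,\Omega\qquad\text{for all $j$ and all $i<n$}.
$$
Put $H_m=\sum_{i<n}U^m\partial^i\,\Omega$, where $U^m$ is the span of products of $m$ elements of $U$. Since $\Omega e_j=e_j\Omega$, we have $H_me_j\subset H_{m+1}$. Hence $H_m$ contains all products of at most $m$ of the $e_j$. The field $\F$ is commutative, so $\dim_\Omega H_m\le n(m+1)^{\dim U}$. Eigenvectors with different eigenvalues are linearly independent. Therefore these products define at most $n(m+1)^{\dim U}$ elements of $G$.

\medskip
\emph{Step 2. A finitely generated subgroup $G_1\ne1$ lies in a one-parameter group.}
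For a suitable $N$ the group $G_1$ acts faithfully and continuously on $K\cap\Psi_N=\C((k^{-1}))$. For $\sigma\ne1$ write $\sigma(k)=k+ak^{1-l}+\dots$ with $a\ne0$, and call $l\ge1$ the level of $\sigma$. The operator $\sigma-1$ lowers the degree in $k$ by at least $l$. Hence $\log\sigma$ is a derivation of the form $(ak^{1-l}+\dots)\,d/dk$, and a non-trivial commutator of elements of levels $l,l'$ has level at least $l+l'$.

If $\tau_1,\dots,\tau_d$ have strictly increasing levels, then the products $\tau_1^{j_1}\cdots\tau_d^{j_d}$ are pairwise different, because $j_1,j_2,\dots$ are recovered in turn from the image of $k$. By Step 1, $d$ is bounded. So $G_1$ has an element $\tau$ of maximal level, and this element is central. Put $v=\log\tau$. Two commuting derivations $\varphi\,d/dk$ and $\psi\,d/dk$ are proportional over $\C$. Consequently every element of $G_1$ acts on $\C((k^{-1}))$ as $\exp(cv)$ with $c\in\C$.

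In particular, $G$ is abelian. Since $\ker v=\C$ and $N$ can be enlarged, the fixed field in $K$ of each non-trivial element of $G$ is $\C$.

\medskip
\emph{Step 3. A power of $v$ preserves $\tilde B$.}
The field $E$ is finitely generated. By \eqref{eq5} there is therefore a finite non-empty set $\Sigma\subset G\setminus\{1\}$ whose restrictions to $E$ are permuted by $\Pi$. We apply Step 2 to the group generated by $\Sigma$ and write $\Sigma=\{\exp(cv):c\in\Lambda\}$, where $0\notin\Lambda$.

For each $m$ the group $\Pi$ preserves the family of embeddings
\begin{equation}\label{eq6}
 \sigma_1\cdots\sigma_m|_E:E\to\Omega,\qquad(\sigma_1,\dots,\sigma_m)\in\Sigma^m,
\end{equation}
counted with multiplicities. Indeed, for $\pi\in\Pi$ and $\sigma\in\Sigma$ we have $\pi\sigma=\sigma'\pi'$ on $\Omega$, where $\pi'\in\Pi$ and $\sigma\mapsto\sigma'$ is a permutation of $\Sigma$. The assertion follows by induction on $m$.

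Hence $\Pi$ permutes the embeddings that occur in \eqref{eq6} exactly once. They correspond to the numbers with a unique ordered representation $c_1+\dots+c_m$, $c_i\in\Lambda$. Such a number has the form $mc$, with $c$ in a subset $\Lambda_m\subset\Lambda$. A second representation of $mc$ gives a second representation of $(m+1)c$, so $\Lambda_{m+1}\subset\Lambda_m$. An element of $\Lambda$ of maximal modulus belongs to every $\Lambda_m$. Thus $\Lambda_m$ is a fixed non-empty set $\Lambda_\infty$ for all large $m$.

Put $\lambda_j=\sum_{c\in\Lambda_\infty}c^j$. For $b\in\tilde B$ and large $m$ consider
$$
 b_m=\sum_{c\in\Lambda_\infty}\exp(mcv)\,b=\sum_{j\ge0}\frac{m^j}{j!}\,\lambda_j\,v^jb.
$$
This element is $\Pi$-invariant, so it lies in $E$. For $\sigma\in G$ the element $\sigma(b)$ is integral over $\C[\sigma(L)]$, hence over $\C[L]$ by Lemma \ref{l2}(ii). Therefore $b_m$ lies in the finite-dimensional space
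$$
 J=\{a\in\tilde B:\ord a\le\ord b\}\subset\C((k^{-1})).
$$
The space $J$ is the zero set of linear forms each of which involves finitely many coefficients of a series. The value of such a form on $b_m$ is a polynomial in $m$ that vanishes for all large $m$. It follows that $\lambda_jv^jb\in J$ for every $j$. Since $\Lambda_\infty$ is a non-empty finite set of non-zero numbers, $\lambda_j\neq0$ for some $j\ge1$. For this $j$ we get $v^j\tilde B\subset\tilde B$.

\medskip
\emph{Step 4.}
We finish with a local nilpotence argument, familiar from the bispectral problem \cite{DG}, \cite{W}. The derivation $v$ lowers the order, and $\tilde B$ has no non-zero elements of negative order. By Step 3, every element of $\tilde B$ is killed by a power of $v$. Let $i\ge1$ be maximal with $v^iL\ne0$. Then $v^iL\in\C$, and $t=v^{i-1}L/v^iL$ satisfies $vt=1$. The elements killed by a power of $v$ are the polynomials in $t$. So $\tilde B\subset\C[t]$; in particular $t\in\Omega$ and $\ord t>0$.

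Take $\tau\in\Sigma$, so that $\tau(t)-t\in\C$. Every $\sigma\in G$ commutes with $\tau$. Hence $\tau$ fixes $\sigma(t)-t$, and this element is a constant. Finally, let $\tau\neq1$ and $t'$ be as in the statement. The constant $\tau(t)-t$ is non-zero, so $\tau$ fixes $t'-at$ for some $a\in\C$. Thus $t'-at\in\C$.
\end{proof}

The proposition also controls the eigenvalues of other operators.

\begin{lemma}\label{l3}
Let $X\in D$ have positive order, and let $z,z'$ be eigenvalues of $X$ in $M$. Then $z'=\sigma(z)$ for some $\sigma\in G$. If $G\ne1$, then $z\in\C[t]$.
\end{lemma}

\begin{proof}
Let $Xe=ez$, $Xe'=e'z'$. Denote by $\Omega_X$ and $M_X$ the objects of Section 2 constructed from $X$ in place of $L$. We have $K_X=eKe^{-1}$, so $\Omega_X=e\Omega e^{-1}$. Since $M$ is simple,
$$
 M_X=De\Omega e^{-1}=Me^{-1}.
$$
The same holds for $e'$. Thus $e^{-1}\in Me^{-1}=Me'^{-1}$, that is, $e^{-1}e'\in M$. This element normalizes $\Omega$, so it is a ladder element, and it conjugates $z$ to $z'$.

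Now let $u$ be a ladder element of $L$ with $\sigma_u\ne1$. By \eqref{eq4}, $eue^{-1}\in Me^{-1}=M_X$. This element normalizes $\Omega_X$ and acts on it non-trivially. Proposition \ref{p1}, applied to $X$, gives $t_X\in\Omega_X$ with $X\in\C[t_X]$, and $t'=e^{-1}t_Xe$ satisfies $\sigma_u(t')-t'\in\C$. Hence $z\in\C[t']\subset\C[t]$.
\end{proof}

\subsection{Jordan blocks}

We need a local estimate. It is a form of the index inequality for differential operators (cf.\ \cite{Ma}), and we include a proof.

\begin{lemma}\label{l4}
Let $O=\F[[y]]$, and let $P=a(y)\partial_y^\mu+\dots$ be an $r\times r$ matrix differential operator over $O$ whose leading coefficient is a scalar with a zero of order $\nu$. Then the continuous $\F$-linear functionals $\ell$ on $O^r$ with $\ell\circ P=0$ form a space of dimension at most $r\nu$.
\end{lemma}

\begin{proof}
Let ${\cal A}=O[\partial_y]$, and let $\Delta$ be the right ${\cal A}$-module of continuous functionals on $O$. It is generated by the evaluation $\delta$ at $0$, and it is simple with endomorphism ring $\F$. Let $\ell_1,\dots,\ell_d\in\Delta^r$ be linearly independent rows with $\ell_iP=0$. The homomorphism
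$$
 {\cal A}^r\to\Delta^d,\qquad Q\mapsto(\ell_1Q,\dots,\ell_dQ),
$$
vanishes on $P{\cal A}^r$. It is surjective, since otherwise a non-zero homomorphism $\Delta^d\to\Delta$ would kill its image and give a linear relation among the $\ell_i$.

Let $F_j$ be the image of the columns of order at most $j$. It is finite-dimensional. For $j\ge\mu$ the space $F_j/F_{j-1}$ is a quotient of $(O/aO)^r$, so $\dim F_j\le r\nu j+{\rm const}$. On the other hand, some $F_{j_0}$ contains all vectors $(0,\dots,\delta,\dots,0)$, so $\dim F_j\ge d(j-j_0)$. Hence $d\le r\nu$.
\end{proof}

\begin{prop}\label{p2}
Let $X\in D$ and $z\in\tilde B$ have positive order, and put $\Theta(Q)=XQ-Qz$ for $Q\in\Psi$. If $\Theta^{\mu}(1)\ne0$ and $\Theta^{\mu+1}(1)=0$ for some $\mu\ge1$, then the genus $g$ of $\Gamma$ is zero.
\end{prop}

\begin{proof}
We construct a differential operator on a vector bundle over $\Gamma\setminus\{q\}$, and then compare two evaluations of the dimension of its cokernel.

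Put $e=\Theta^\mu(1)\in DE$ and $u=e^{-1}$. Then $Xe=ez$, so $\Theta(eQ)=e[z,Q]$ for all $Q$. Taking $Q=u$ we get $(\ad z)^\mu u=1$. The element $Z=(\ad z)^{\mu-1}u$ satisfies $[z,Z]=1$. For $b\in K$ the element $[b,Z]$ commutes with $z$. Hence $b\mapsto[b,Z]$ is a derivation of $K$, and on $E$ it is $d/dz$. By induction, $\ker(\ad z)^j=\sum_{i<j}KZ^i$. Therefore $u\in Z^\mu/\mu!+\sum_{i<\mu}KZ^i$, and
\begin{equation}\label{eq7}
 (\ad b_1)\cdots(\ad b_\mu)\,u=\frac{db_1}{dz}\cdots\frac{db_\mu}{dz},\qquad b_i\in E.
\end{equation}
All $(\mu+1)$-fold commutators of $u$ with elements of $E$ vanish.

Write $e=d\beta^{-1}$ with $d\in D$, $\beta\in\C[L]$. Then $Xd=dz$. Since $\tilde B/\gamma\tilde B$ is finite-dimensional, $\varphi(z)\in B$ for some non-constant polynomial $\varphi$. We have $d\varphi(z)=\varphi(X)d$, so Lemma \ref{l1} applies to the ideal $Dd$ and the operator $\varphi(z)$. It gives $P_0\in D$ and a non-zero $b_0\in B$ with $P_0d=b_0$. Put
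$$
 P=\gamma^{\mu+1}P_0=au,\qquad a=\gamma^{\mu+1}b_0\beta^{-1}\in E.
$$
The identity $P_0\gamma^{-1}=\sum_{j=0}^\mu\gamma^{-j-1}(\ad\gamma)^jP_0$ shows that $P\gamma^{-1}\in D$.

Consider $V=\tilde BD\subset\Psi$. It is a module over $\tilde B\otimes_\C\F$, where $\tilde B$ acts on the left and $\F$ on the right. We have $D\subset V\subset\gamma^{-1}D$, and $D$ is free of rank $n$ over $\C[L]\otimes\F$. So $V$ is finitely generated and torsion free, and $\dim_\F V/D<\infty$. As $[E:\C(L)]=n/r$, the module $V$ is a vector bundle of rank $r$ on the curve $\Gamma\setminus\{q\}$ regarded over $\F$. Left multiplication by $P$ is $\F$-linear and injective, and
\begin{equation}\label{eq8}
 \gamma^{\mu+2}b_0V\subset\gamma^{\mu+1}b_0D\subset PD\subset PV\subset D\subset V.
\end{equation}
Since $PV/PD\cong V/D$, we obtain
\begin{equation}\label{eq9}
 \dim_\F V/PV=\dim_\F D/PD=\ord P.
\end{equation}

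By \eqref{eq7}, $P$ acts on the bundle $V$ as a differential operator of order $\mu$. Its symbol is scalar and is equal, up to a non-zero constant, to $\xi=a\,(d/dz)^{\otimes\mu}$. In particular, $\xi$ is regular on $\Gamma\setminus\{q\}$. Let $\nu$ be the number of its zeros there, counted with multiplicities.

By \eqref{eq8}, a functional $\ell$ on $V$ that vanishes on $PV$ is a finite sum $\sum\ell_i$, where the $\ell_i$ are continuous functionals on the completions of $V$ at different points. The functional $\ell_i\circ P$ is continuous at the same point as $\ell_i$. Hence $\ell\circ P=0$ implies $\ell_i\circ P=0$ for all $i$. Lemma \ref{l4} and \eqref{eq9} now give
\begin{equation}\label{eq10}
 \ord P\le r\nu.
\end{equation}

The divisor of $\xi$ has degree $\mu(2-2g)$, and $v_q(\xi)=v_q(a)-\mu(v_q(z)-1)$. Therefore
$$
 r\nu=r\mu(1-2g)+\ord a-\mu\ord z.
$$
But $a=(\ad z)^\mu P$, so $\ord a\le\ord P+\mu(\ord z-1)$ by \eqref{eq3}. Together with \eqref{eq10} this yields $\mu\le r\mu(1-2g)$. Hence $g=0$.
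\end{proof}

\subsection{Proof of Theorem \ref{t2}}

The implication (b)$\Rightarrow$(a) is trivial. Assume (c), and put
$$
 S=(cx-x^2)\partial,\qquad T=S-x.
$$
The value of $(s-t)(s-t-c)$ on this pair is $Sx-xT-cx=[S,x]+x^2-cx=0$. (For $c=0$ this is the relation of the Jordan plane.) The relations between $S$ and $T$ form an ideal, since a relation can be multiplied by $S$ on the left and by $T$ on the right. Hence $X=p(S)$, $Y=\rho(T)$ is a solution of \eqref{eq1} in $A_1$. If $X$ and $Y$ commuted, we would have $K_S=K_X=K_Y=K_T$, whereas $[S,T]=x^2-cx\ne0$. This proves (b).

Now let $X,Y\in D$ be a non-commuting solution. Both operators have positive order. Indeed, otherwise one of them is a non-constant element of $\F$, hence transcendental over $\C$, and the other has positive order; then the term of highest order in \eqref{eq1} cannot cancel.

We apply the preceding results to $L=Y$. By \eqref{eq1}, the subspace
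$$
 W=\sum_{i\ge0}X^i\Omega\subset M
$$
has finite dimension over $\Omega$. So it contains an eigenvector, $Xe=ez$. This is the classical way to conjugate roots of a polynomial over a skew field (cf.\ \cite{GM}). We claim that there are $t\in\Omega$ and polynomials $p,\rho$ such that
\begin{equation}\label{eq11}
 Y=\rho(t),\quad z=p(t),\quad\text{and each eigenvalue of $X$ in $W$ is $p(t+c)$ for some $c\in\C$}.
\end{equation}
If $G\ne1$, this follows from Proposition \ref{p1} and Lemma \ref{l3}. Let $G=1$. By Lemma \ref{l3}, $z$ is the only eigenvalue of $X$ in $M$. It is therefore fixed by $\Pi$, and $z\in\tilde B$ by Lemma \ref{l2}(ii). The operator $\Theta$ is nilpotent on $W$, and $\Theta(1)=X-z\ne0$ because $X$ does not commute with $Y$. By Proposition \ref{p2}, $\Gamma\setminus\{q\}$ is an affine line. So $\tilde B=\C[t]$, and \eqref{eq11} holds again.

Put $S=ete^{-1}$ and $T=t$. Then $X=p(S)$ and $Y=\rho(T)$. The space
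$$
 W'=\sum_{i\ge0}S^i\Omega=\sum_{0\le j<\deg p}S^jW\subset\Psi
$$
has finite dimension over $\Omega$, and $X$ has the same eigenvalues in $W'$ as in $W$. Let $\omega$ be an eigenvalue of $S$ in $W'$. Then $p(\omega)=p(t+c)$ for some $c\in\C$. The element $\omega$ is conjugate to $t$, so it has the same leading term. The divided difference of $p$ at $\omega$ and $t+c$ then has the same leading term as $p'(t)$, and is non-zero. Hence $\omega=t+c$.

Thus the minimal polynomial of $S$ on $W'$ has the form $h(s-t)$, where $h$ is monic with constant coefficients. We have $\deg h\ge2$, since otherwise $S\in\Omega$ and $X$ commutes with $Y$. The vector $1$ is cyclic for $S$ in $W'$. So a polynomial $F\in\C[s,t]$ satisfies $F(S,T)=0$ if and only if $h(s-t)$ divides $F$ in $\Omega[s]$, or equivalently in $\C[s,t]$. This proves the last assertion of the theorem.

In particular, $h(s-t)$ divides $f(p(s),\rho(t))$. The eigenvector $e$ shows that $h(0)=0$. Taking for $c$ a root of $h(s)/s$, we obtain (c). \qed

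\subsection{Proof of Theorems \ref{t1}, \ref{t3}}

We use an elementary fact. Let $Q,u_1,u_2$ be non-constant polynomials with $Q(u_1(t))=Q(u_2(t))$, and let $a$ be the mean of the roots of $Q$. Then
\begin{equation}\label{eq12}
 u_2-a=\zeta(u_1-a)
\end{equation}
for a root of unity $\zeta$, and consequently $Q(a+\zeta(u-a))=Q(u)$. Indeed, the root of degree $\deg Q$ of $Q(u)$ is proportional to $u-a+O(u^{-1})$. So the two sides of \eqref{eq12} differ by $O(t^{-1})$, and both are polynomials.

Let $f$ be irreducible, and suppose that \eqref{eq1} has a non-commuting solution. Then condition (c) of Theorem \ref{t2} holds. We have $c\ne0$, since otherwise both $f$ and $\partial f/\partial z$ would vanish on the curve $(p(t),\rho(t))$. The curve $f=0$ is parametrized by polynomials, so its normalization is an affine line, say $z=P_0(u)$, $w=R_0(u)$. The two parametrizations $(p(t),\rho(t))$ and $(p(t+c),\rho(t))$ lift to polynomials $u_1(t)$ and $u_2(t)$, and
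$$
 P_0(u_2(t))=P_0(u_1(t+c)),\qquad R_0(u_2(t))=R_0(u_1(t)).
$$
By \eqref{eq12},
$$
 u_2(t)=a+\zeta\bigl(u_1(t+c)-a\bigr)=b+\zeta\bigl(u_1(t)-b\bigr).
$$
The root of unity is the same in both expressions, as the leading coefficients show. Since $u_1(t+c)\ne u_1(t)$, we have $\zeta\ne1$ and $a\ne b$. Let $m\ge2$ be the order of $\zeta$. Then $P_0$ is a polynomial in $(u-a)^m$ and $R_0$ is a polynomial in $(u-b)^m$. An affine change of $u$ gives \eqref{eq2}.

Conversely, for a curve \eqref{eq2} put $p(s)=P(s^m)$, $\rho(t)=R((t+1)^m)$ and $c=1-\zeta^{-1}$, where $\zeta$ is a primitive $m$-th root of unity. The parameter values $u=t$ and $u=\zeta(t+1)-1$ give the points $(p(t),\rho(t))$ and $(p(t+c),\rho(t))$. So condition (c) holds, and there is a non-commuting solution in $A_1$. Theorem \ref{t1} is proved.

\medskip

We turn to Theorem \ref{t3}. The curves \eqref{eq2} are rational and have one place at infinity. By Theorem \ref{t1}, for every other irreducible curve the non-constant solutions are exactly the embeddings $\C[z,w]/(f)\to A_1$. This gives assertion 3.

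Given such an embedding, we may assume that its image contains an operator $L$ of positive order, after applying $x\mapsto\partial$, $\partial\mapsto-x$ if necessary. Then $\C[L]\subset\C[X,Y]\subset\tilde B$. So $\Gamma\setminus\{q\}$ is a finite cover of the curve $f=0$, and the latter has one place at infinity. This gives assertion 1.

A curve of genus zero with one place at infinity has a polynomial parametrization $(p(t),\rho(t))$. The solutions $X=p(x^j)$, $Y=\rho(x^j)$, $j\ge1$, lie in different orbits, because their centralizer $\C[x]$ has rank proportional to $j$ over $\C[X,Y]$. For a curve of genus one with one place at infinity, the normalization is a cubic $w^2=z^3+c_2z^2+c_1z+c_0$. By \cite[Theorems 1.1, 1.2]{MZ}, the coordinate ring of this cubic has infinitely many pairwise inequivalent embeddings into $A_1$. Their restrictions to $\C[z,w]/(f)$ remain inequivalent, since the two rings have the same field of fractions. This gives assertion 2 and completes the proof. \qed

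\end{document}
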